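# Harnack's Inequality for Parabolic Equations with Space-Time Muckenhoupt Weights on Spaces of Homogeneous Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a parabolic Fabes–Kenig–Serapioni theorem for weights that depend on both space and time. It applies to the linear equation and to Trudinger's doubly nonlinear equation, on geodesic spaces with a doubling measure and a Poincaré inequality. The weight satisfies a Muckenhoupt condition integrated in time. It needs no higher integrability and no uniform condition on time slices or time lines, and it may vanish on open sets. Below the sharp exponent $1+p/n$, this condition alone yields local boundedness and a scale-invariant Harnack inequality. Up to the sharp exponent $p$, one further condition suffices, and for the linear equation that condition is also necessary.

*Key words and phrases.* Space of homogeneous type, Muckenhoupt weight, degenerate parabolic equation, Trudinger's equation, Harnack inequality, time lag.

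## 1. Introduction

Muckenhoupt weights play two roles in elliptic theory. They describe positive solutions, and they describe admissible coefficients. The second role was found by Fabes, Kenig and Serapioni [FKS], who proved Harnack's inequality for $\operatorname{div}(A\nabla u)=0$ when the eigenvalues of $A$ are comparable to an $A_2$ weight.

For parabolic equations the first role is well understood. The Harnack inequalities of Moser [M] and Trudinger [T], extended to doubling measures by Kinnunen and Kuusi [KK], show that positive solutions satisfy Muckenhoupt conditions with a time lag. Kinnunen and Saari [KS] developed the theory of these weights. Kinnunen, Myyryläinen, Yang and Zhu [KMYZ] extended it to spaces of homogeneous type.

The second role is much less complete. The model problem is
$$\partial_t(u^{p-1})=\operatorname{div}\left(w(x,t)|\nabla u|^{p-2}\nabla u\right),\qquad 1<p<\infty. \tag{1.1}$$
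For $p=2$, Chiarenza and Serapioni [CS1] proved a Harnack inequality under two separate conditions: $w(\cdot,t)\in A_{1+2/n}$ uniformly in $t$, and a Muckenhoupt condition in $t$, uniformly in $x$. Gutiérrez and Wheeden [GW] allow several weights, again with conditions in each variable separately.

A condition in the joint variables is used by Gasimov and Mamedov [GM], who follow Mamedov's treatment of $p=2$ and name the parabolic analogue of [FKS] as a goal. They require a Muckenhoupt condition for $w^\alpha$ with $\alpha>1+n/p$, which is much stronger than a condition on $w$ itself. Related work on nonuniformly parabolic equations, such as [BS], assumes moment bounds on standard cylinders.

This article proves such an analogue. Let $q\in[1,p]$, and write $\langle\cdot\rangle_B$ for the spatial mean over a ball $B$ of radius $r$. We measure a time interval $I$ with two clocks,
$$T_B(I):=\frac1{r^p}\int_I\langle w\rangle_B\,dt,\qquad H_B(I):=\frac1{r^p}\int_I\big\langle w^{-1/(q-1)}\big\rangle_B^{1-q}\,dt .$$
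Our Muckenhoupt condition is
$$T_B(I)\le K\,[1+H_B(I)]\quad\text{for all }B\text{ and }I. \tag{A}$$
It holds if the time slices of $w$ are uniformly in $A_q$, with arbitrary dependence on time. It also holds if $w$ itself satisfies the joint $A_q$ condition on the cylinders with $T_B(I)=1$. Our results are the following.

1. If $q<1+p/n$, then (A) alone implies local boundedness and Harnack's inequality. This removes the condition in time from [CS1] and the higher integrability from [GM].
2. In the whole range $q\le p$, the same holds under (A) and a condition (S), which says that the clocks of smaller balls run faster.
3. For $p=2$, condition (S) is also necessary. Neither of the exponents $1+p/n$ and $p$ can be increased.

We do not claim that (A) is necessary. For $p\ne2$ the results concern solutions that may be tested with functions of themselves. Proposition 3.4 gives conditions under which all weak solutions have this property.

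The earlier proofs integrate a Sobolev inequality over time slices. Under (A), a slice need not support such an inequality, because each ball has its own set of good times. We compare spatial means at the good times of each ball and use the equation to carry the comparison to all other times. Summing over scales gives a Sobolev inequality for level sets.

Several ingredients are borrowed. Controlling weighted means through the equation goes back to Giaquinta and Struwe [GS]. The telescoping argument follows Hajłasz and Koskela [HK], and is close in spirit to coarse-graining [AADKM, L]. The iterations and the logarithmic estimate adapt the methods of De Giorgi, Moser [M], and Bombieri and Giusti [BG].

The article is organized as follows. Section 2 fixes the setting. Section 3 introduces the weights and identifies weak solutions with energy solutions. Section 4 proves the Sobolev inequality (see Theorem 4.2), and Section 5 derives reverse Hölder inequalities and pointwise bounds from it (see Theorem 5.1). Section 6 contains the Harnack inequality (see Theorem 6.1). Section 7 treats necessity and sharpness (see Theorem 7.1).

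## 2. Spaces of Homogeneous Type and Degenerate Parabolic Equations

The positive constants $c$, $C$ and $N$ may change from line to line. We write $p':=p/(p-1)$, and $\tau B$ denotes the ball concentric with $B$ whose radius is $\tau$ times that of $B$. The differentials $d\mu$ and $dt$ are often omitted.

Fix $p\in(1,\infty)$ and $q\in[1,p]$, and let $s:=p/q$. We assume that $(X,d)$ is a complete, unbounded geodesic space and that $\mu$ is a doubling Borel regular measure on $X$. Then there are $n,n'>0$ such that
$$c\,(r'/r)^n\le \mu(B')/\mu(B)\le C\,(r'/r)^{n'} \tag{2.1}$$
for balls $B'\subset B$ with radii $r'\le r$. We also assume the Poincaré inequality
$$\langle|f-\langle f\rangle_B|\rangle_B\le C\,r\,\langle|Df|^s\rangle_B^{1/s}. \tag{2.2}$$

Here $D$ is Cheeger's gradient [C], normed by an inner product. We use the following standard properties. It is linear, obeys the product and chain rules, vanishes almost everywhere on level sets, and satisfies $|Df|\le C\operatorname{Lip}f$. It is closable in $L^s$ [FHK], and the domain of its closure is denoted by $W^{1,s}$. On $\mathbb R^n$ with Lebesgue measure, $D=\nabla$ and every $q\in[1,p]$ is allowed.

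A *weight* is a nonnegative locally integrable function $w$ on $X\times\mathbb R$. Fix $\Lambda\ge1$.

**Definition 2.1.** Let $\Omega\subset X$ be open, $J$ a compact interval, and $u\ge0$ measurable on $\Omega\times J$. Suppose that $u(\cdot,t)\in W^{1,s}_{\rm loc}(\Omega)$ for almost every $t$, and that
$$\sup_{t\in J}\int_{\Omega'}u^p+\int_J\!\int_{\Omega'}w\,(u^p+|Du|^p)<\infty\quad\text{for all }\Omega'\Subset\Omega.$$
Let $F$ be a measurable vector field such that
$$F\cdot Du\ge\Lambda^{-1}w|Du|^p,\qquad |F|\le\Lambda w|Du|^{p-1}.$$
For a Lipschitz, piecewise $C^1$ function $b$ on $[0,\infty)$, let $\beta$ be any primitive of $(p-1)\xi^{p-2}b(\xi)$. Consider the identity
$$\int_\Omega\beta(u)\phi\,\Big|_t^{t'}=-\int_t^{t'}\!\!\int_\Omega F\cdot D\big(b(u)\phi\big) \tag{2.3}$$
for all $t<t'$ in $J$ and all Lipschitz $\phi$ with compact support in $\Omega$.

We call $u$ a *weak solution* if (2.3) holds for $b\equiv1$, that is, if $\partial_t(u^{p-1})=\operatorname{div}F$. We call $u$ an *energy solution* if (2.3) holds for all such $b$.

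Both classes are invariant under multiplication by positive constants. We write $\sup_{B\times I}u:=\sup_{t\in I}\operatorname{ess\,sup}_Bu(\cdot,t)$, and similarly for the infimum.

## 3. Intrinsic Muckenhoupt Weights

For a ball $B$ of radius $r$, let
$$a_B(t):=r^{-p}\langle w(\cdot,t)\rangle_B,\qquad h_B(t):=r^{-p}\big\langle w(\cdot,t)^{-1/(q-1)}\big\rangle_B^{1-q}.$$
If $q=1$, let $h_B(t):=r^{-p}\operatorname{ess\,inf}_Bw(\cdot,t)$. Put $T_B(I):=\int_Ia_B$ and $H_B(I):=\int_Ih_B$.

Hölder's inequality gives, for $g\ge0$,
$$r^ph_B\,\langle g^s\rangle_B^{p/s}\le\langle wg^p\rangle_B. \tag{3.1}$$
In particular, $h_B\le a_B$. Combining (3.1) with (2.2), and then taking $g=\mathbf 1_{B'}$ with $B'\subset B$, we obtain
$$h_B\,\langle|f-\langle f\rangle_B|\rangle_B^p\le C\langle w|Df|^p\rangle_B, \tag{3.2}$$
$$h_B\le C\,(r'/r)^{p-n(q-1)}a_{B'}. \tag{3.3}$$

**Definition 3.1.** A weight satisfies *condition (A)* if there is a $K\ge1$ such that $T_B(I)\le K[1+H_B(I)]$ for all balls $B$ and bounded intervals $I$.

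It satisfies *condition (S)* if, for each $\tau\in(0,1)$, there are $K_\tau,\sigma_\tau>0$ such that
$$H_B(I)\le K_\tau\,(r'/r)^{\sigma_\tau}\,[1+T_{B'}(I)] \tag{S}$$
for all balls $B'\subset\tau B$, where $r'\le r$ are the radii of $B'$ and $B$, and all bounded intervals $I$.

Condition (A) is used in the form
$$T_B(I)\ge2K\ \Longrightarrow\ H_B(I)\ge1. \tag{3.4}$$

**Proposition 3.2.**

(i) If the slices $w(\cdot,t)$ are in $A_q$ uniformly in $t$, then (A) holds.

(ii) If $w$ satisfies the $A_q$ condition with respect to $d\mu\,dt$, uniformly on the cylinders $B\times I$ with $T_B(I)=1$, then (A) holds.

(iii) If $q<1+p/n$, then every weight satisfies (S).

*Proof.* The hypothesis in (i) says that $a_B\le Kh_B$. In (ii), Jensen's inequality for $y\mapsto y^{1-q}$ gives $H_B(I)\ge c$ whenever $T_B(I)=1$, and the case $q=1$ is immediate. An arbitrary interval $I$ contains $\lfloor T_B(I)\rfloor$ nonoverlapping intervals of this kind, which proves (A). Part (iii) follows from (3.3). ∎

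**Remark 3.3.** Let $X=\mathbb R^n$.

(i) On the cylinders used in [GM], the hypothesis there gives $T_B(I)\le C$ and $H_B(I)\ge c$ for some $q<1+p/n$. Tiling by such intervals yields (A).

(ii) Let $a\ge0$ be locally integrable, let $y$ be measurable and locally bounded, and let $-n<\alpha<\min\{p,n(p-1)\}$. Then $a(t)|x-y(t)|^\alpha$ satisfies (A) for some $q\le p$ with $q<1+p/n$.

(iii) For $\vartheta>p$, the weight $(|x|+|t|^{1/\vartheta})^{p-\vartheta}$ satisfies (A) with $q=1$. Indeed, $a_B\le Ch_B$ unless $B$ is centered in $B(0,2r)$ and $|t|<r^\vartheta$. By scaling, those times contribute a bounded amount to $T_B$. For large $\vartheta$, the slices are not uniformly in $A_\infty$, and $w^{1+n/p}$ is not locally integrable. Thus neither [CS1] nor [GM] applies.

(iv) Let $\varphi$ be measurable with values in $[0,1]$, $1$-Lipschitz in $x$, and equal to $1$ when $\lfloor t\rfloor$ is even. For $w=\varphi^p$ and $q=1$, we have $a_B\le C\min\{h_B+1,r^{-p}\}$ and $r^{-p}|I|\le2H_B(I)+2r^{-p}$. If $r\le1$, then also $|I|\le2H_B(I)+2$. Hence (A) holds, although $w$ may vanish on open sets.

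Mollification in time is not compatible with these weights, so identity (2.3) requires an argument.

**Proposition 3.4.** Assume (A). A weak solution $u$ is an energy solution in each of the following cases:

(i) $p=2$;

(ii) $p>2$, and either $q<1+p/n$ or $u$ is bounded;

(iii) $p<2$, and $a_B\le K'h_B$ almost everywhere on $J$ for some $K'$ and all balls $B\subset\Omega$.

*Proof.* By dominated convergence, we may assume that $b\in C^1$ and that $b'$ has compact support in $(0,\infty)$. Write $b(\xi)=\tilde b(\xi^{p-1})$ and $\beta(\xi)=\tilde\beta(\xi^{p-1})$. Then $\tilde\beta'=\tilde b$ is bounded and Lipschitz.

Let $\{x_i\}$ be a maximal $\varepsilon$-separated set. Let $\{\phi_i\}$ be a $C/\varepsilon$-Lipschitz partition of unity, with $\phi_i$ supported in $B(x_i,2\varepsilon)$ and $\phi_i\ge c$ on $B(x_i,\varepsilon)$. Only indices near the support of $\phi$ matter. Put
$$B_i:=B(x_i,6\varepsilon),\qquad \rho_i(t):=\frac{\int u^{p-1}\phi_i}{\int\phi_i},\qquad \psi_\varepsilon:=\sum_i\phi(x_i)\,\tilde b(\rho_i)\,\phi_i .$$
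Each $\rho_i$ is absolutely continuous, and the equation gives
$$\sum_i\phi(x_i)\,\tilde\beta(\rho_i)\int\phi_i\;\Big|_t^{t'}=-\int_t^{t'}\!\!\int F\cdot D\psi_\varepsilon. \tag{3.5}$$
As $\varepsilon\to0$, the left side tends to that of (2.3). Moreover, $\psi_\varepsilon\to\psi:=b(u)\phi$ boundedly and in $L^1$ on each slice.

On $B(x_i,\varepsilon)$ we have $|D\psi_\varepsilon|\le C+C\omega_i/\varepsilon$, where
$$\omega_i(t):=\max\big\{|\tilde b(\rho_j)-\tilde b(\rho_i)|:\ d(x_i,x_j)\le3\varepsilon\big\}.$$
We claim that
$$\omega_i\le C\varepsilon\,\langle|Du|^s\rangle_{B_i}^{1/s}. \tag{3.6}$$
Write $\bar u:=\langle u\rangle_{B_i}$. There are three cases.

- If $p=2$, or if $p>2$ and $u$ is bounded, then $|\rho_j-\bar u^{p-1}|\le C\langle|u-\bar u|\rangle_{B_i}$, and (2.2) applies.
- If $p<2$, the same bound holds when $\bar u\ge c$. When $\bar u<c$, Jensen's inequality places every $\rho_j$ in an interval on which $\tilde b$ is constant.
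- If $p>2$ and $q<1+p/n$, then $|\rho_j^{1/(p-1)}-\bar u|\le C\langle|u-\bar u|^p\rangle_{B_i}^{1/p}$. Since $1/s<1/p+1/n$, the Sobolev–Poincaré inequality of [HK] bounds this by the right side of (3.6).

Next, we show that
$$\int_Ja_{B_i}\omega_i^p\le C+C\int_J\langle w|Du|^p\rangle_{B_i}. \tag{3.7}$$
In case (iii), this follows from (3.1) and (3.6). Let $p\ge2$. If $T_{B_i}(J)<2K$, it suffices to note that $\omega_i\le C$.

Otherwise, split $J$ into intervals $I$ with $2K\le T_{B_i}(I)\le4K$, and put $E:=\int_I\langle w|Du|^p\rangle_{B_i}$. By (3.1), (3.4) and (3.6), $\inf_I\omega_i^p\le CE$. By the equation and Hölder's inequality, each $\rho_j$ oscillates by at most $CE^{1/p'}$ on $I$. Therefore
$$\sup_I\omega_i^p\le C\min\{1,E+E^{p-1}\}\le CE,$$
and (3.7) follows by summing over $I$.

Multiplying (3.7) by $\mu(B_i)$ and summing shows that $D\psi_\varepsilon$ is bounded in $L^p(w\,d\mu\,dt)$. By (3.6), for almost every $t$, the family $D\psi_\varepsilon(\cdot,t)$ is uniformly integrable and bounded in $L^s$. Hence it converges weakly to $D\psi(\cdot,t)$.

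Consequently $\iint F\cdot D\psi_\varepsilon\to\iint F\cdot D\psi$ when $F$ is replaced by its restriction to the set where $|F|$ and the local $L^s$ norm of $Du(\cdot,t)$ are at most $k$. These restrictions converge to $F$ in the dual norm of $L^p(w\,d\mu\,dt)$. We may thus pass to the limit in (3.5). ∎

## 4. A Sobolev Inequality for Level Sets

In Sections 4–6 we assume (A) and (S). Fix $\tau\in(0,1)$, $L\ge1$, a ball $B_0=B(x_0,r)$, and a compact interval $J$ with $T_{B_0}(J)\le L$. Put $\tau':=(1+\tau)/2$ and $\sigma:=\min\{\sigma_{\tau'},p\}$. Constants may depend on $p,q,\Lambda,K,K_{\tau'},\sigma,\tau,L$ and the constants of Section 2.

Replacing $(d,D,w,F,\mu)$ by $(d/r,\,rD,\,r^{-p}w,\,F/r,\,\mu/\mu(B_0))$ changes neither the clocks nor the equation. We therefore assume that $r=\mu(B_0)=1$. Write $B(\varrho):=B(x_0,\varrho)$, $h:=h_{B_0}$ and $H:=H_{B_0}$, and define
$$d\nu:=w\,d\mu\,dt,\qquad d\lambda:=h(t)\,d\mu\,dt,\qquad m:=\nu+\lambda.$$
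Then $m(B_0\times J)\le2L$. If $B'\subset B(\tau')$ has radius $r'\le1$, condition (S) gives
$$m(B'\times I)\le C\,r'^{\,\sigma}\mu(B')\quad\text{whenever }T_{B'}(I)\le4K. \tag{4.1}$$

**Definition 4.1.** A pair $(f,g)$ is *admissible* on $B(\varrho)\times I$ if $0\le f\le1$, $f(\cdot,t)\in W^{1,s}_{\rm loc}$ for almost every $t$, $|Df|\le g$, and
$$\Big|\int f\phi\,\Big|_t^{t'}\Big|\le\int_t^{t'}\!\!\int w\,\big(g^{p-1}|D\phi|+g^p|\phi|\big)$$
for all $t<t'$ in $I$ and all Lipschitz $\phi$ with compact support in $B(\varrho)$.

**Theorem 4.2.** Let $0<\varepsilon<\varrho\le\tau'$, and let $I\subset J$ satisfy $H(I)\ge\varepsilon$. Let $(f,g)$ be admissible on $B(\varrho)\times I$, and put
$$\mathcal E:=\sup_{t\in I}\int_{B(\varrho)}f+\int_I\!\int_{B(\varrho)}wg^p.$$
Then, with $\delta:=\sigma/(2n+\sigma)$,
$$m\big(\{f=1\}\cap[B(\varrho-\varepsilon)\times I]\big)\le C\varepsilon^{-N}\mathcal E^{1+\delta}.$$

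The proof rests on an estimate for a single cylinder. Let $P:=\max\{p,p'\}$.

**Lemma 4.3.** Let $B'\Subset B(\varrho)$ have radius $r'$, and let $I'\subset I$ satisfy $2K\le T_{B'}(I')\le4K$. Let $\phi_1,\phi_2\ge0$ be Lipschitz, supported in $B'$, with integral $1$ and $\phi_i+r'|D\phi_i|\le C/\mu(B')$. Then
$$\sup_{t\in I'}\Big|\int f\,(\phi_1-\phi_2)\Big|^P\le CE,\qquad E:=\int_{I'}\langle wg^p\rangle_{B'}.$$

*Proof.* Let $y(t):=\int f(\phi_1-\phi_2)$. By (3.2), $\int_{I'}h_{B'}|y|^p\le CE$. By (3.4), $|y|\le CE^{1/p}$ at some time in $I'$. Admissibility and Hölder's inequality bound the oscillation of $y$ on $I'$ by $C\,T_{B'}(I')^{1/p}E^{1/p'}+CE$. Since $|y|\le1$, the assertion follows. ∎

*Proof of Theorem 4.2.* By (S), we can choose $r_0=c\varepsilon^N\le\varepsilon/4$ such that $T_{B'}(I)\ge2K$ for every ball $B'\subset B(\tau')$ of radius at most $3r_0$. Let $r_j:=2^{-j}r_0$ and $U:=B(\varrho-\varepsilon)$.

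For $x\in U$, let $f_j(x,t)$ be the mean of $f(\cdot,t)$ with respect to $(r_j-d(x,\cdot))_+\,d\mu$. By (2.1), $f_0\le Cr_0^{-n}\mathcal E$. We may assume that this bound is at most $1/2$, since otherwise the theorem follows from $m(B_0\times J)\le2L$.

For each $j\ge0$, take a maximal $r_j$-separated subset of $U$. For each of its points $z$, let $B':=B(z,3r_j)$, and split $I$ into intervals $I'$ with $2K\le T_{B'}(I')\le4K$. The cylinders $B'\times I'$ of generation $j$ have bounded overlap.

Suppose that $f(x,t)=1$ and that $x\in U$ is a Lebesgue point of $f(\cdot,t)$. Then $\sum_j|f_{j+1}-f_j|(x,t)\ge1/2$. Hence, for some $j$,
$$|f_{j+1}-f_j|^P(x,t)\ge c\,2^{-j\sigma/2}.$$
Choose $z$ with $d(x,z)<r_j$, and choose $I'\ni t$. By Lemma 4.3,
$$\mu(B')\le C\,2^{j\sigma/2}\int_{I'}\!\int_{B'}wg^p. \tag{4.2}$$
Call a cylinder *bad* if it satisfies (4.2). The bad cylinders cover $\{f=1\}\cap(U\times I)$ up to a null set.

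By (4.1) and (4.2), the bad cylinders of generation $j$ have total $m$-measure at most $C2^{-j\sigma/2}\mathcal E$. By (2.1) and (4.2), such cylinders exist only if
$$2^{-j(n+\sigma/2)}\le Cr_0^{-n}\mathcal E.$$
Summing over these $j$ gives the bound $C\mathcal E\,(r_0^{-n}\mathcal E)^\delta$. ∎

Admissible pairs arise as follows.

**Lemma 4.4.** Let $u$ be an energy solution. Let $\chi\in C^2(\mathbb R;[0,1])$ be locally constant outside a compact interval $Z$, with $|\chi'|+|\chi''|\le M$. Then the pair given by
$$f:=\chi(\log u),\qquad g^p:=CM(1+M)^P\,u^{-p}|Du|^p\,\mathbf 1_{\{\log u\in Z\}}$$
is admissible.

*Proof.* Use (2.3) with $b(\xi):=\xi^{1-p}\chi'(\log\xi)/(p-1)$ and $\beta=\chi\circ\log$. Both $\xi^{p-1}|b|$ and $\xi^p|b'|$ are at most $CM\mathbf 1_{\{\log\xi\in Z\}}$. It remains to note that $M$, $M^p$ and $M^{p'}$ are all at most $M(1+M)^P$. ∎

## 5. Reverse Hölder Inequalities and Pointwise Bounds

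Let $u$ be an energy solution in $B_0\times J$. Consider cylinders $Q'=B(\varrho')\times I'$ and $Q=B(\varrho)\times I$, with compact intervals $I'\subset I\subset J$ and $\varrho\le\tau'$.

We write $Q'\prec_\varepsilon^+Q$ if $\varrho'\le\varrho-\varepsilon$ and the part of $I$ before $I'$ has $H$-measure at least $\varepsilon$. We write $Q'\prec_\varepsilon^-Q$ if the same holds with the part after $I'$. Since $H$ has no atoms, a gap $\varepsilon$ can be divided among intermediate cylinders in any proportions.

Let
$$\kappa:=\min\{1+\delta/2,\,p'\},\qquad \alpha_j:=(p-1)\kappa^{j+1/2}\quad(j\in\mathbb Z).$$
Then $\alpha_0<p$, and the $\alpha_j$ stay away from $p-1$.

**Theorem 5.1.**

(i) If $Q'\prec^-_\varepsilon Q$ and $\alpha=\alpha_j$ with $j<0$, then
$$\Big(\int_{Q'}u^{\alpha_0}\,dm\Big)^{\alpha/\alpha_0}\le C\varepsilon^{-N}\int_Qu^\alpha\,dm,$$
with $C$ and $N$ independent of $j$.

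(ii) If $Q'\prec^+_\varepsilon Q$, then
$$\sup_{Q'}u^{\alpha_0}\le C\varepsilon^{-N}\int_Qu^{\alpha_0}\,dm.$$

(iii) If $Q'\prec^+_\varepsilon Q$ and $m(Q\cap\{u<k\})\le c\,\varepsilon^N$, then $\inf_{Q'}u\ge k/2$.

We need two lemmas. For monotone $b$, let $\Gamma:=|b|^p/|b'|^{p-1}$, with $\Gamma:=0$ where $b=0$. By (2.3) and Young's inequality, for cutoff functions $\phi\ge0$,
$$\pm\frac d{dt}\int\beta(u)\phi^p+c\int w\,|b'(u)|\,|Du|^p\phi^p\le C\int w\,\Gamma(u)|D\phi|^p. \tag{5.1}$$
The sign is $+$ if $b$ is nondecreasing and $-$ if $b$ is nonincreasing.

**Lemma 5.2.** Let $b$ be monotone, let $\beta\ge0$, and let $Q'\prec^\pm_\varepsilon Q$, with the sign as in (5.1). Then
$$\sup_{t\in I'}\int_{B(\varrho')}\beta(u)+\int_{Q'}|b'(u)|\,|Du|^p\,d\nu\le C\varepsilon^{-p}\Big[\int_Q\beta(u)\,d\lambda+\int_Q\Gamma(u)\,d\nu\Big].$$

*Proof.* Take $\phi=1$ on $B(\varrho')$, with support in $B(\varrho)$ and $|D\phi|\le C/\varepsilon$. The gap in time allows a cutoff $\zeta$ that equals $1$ on $I'$, vanishes at the relevant endpoint of $I$, and satisfies $|\zeta'|\le h/\varepsilon$. Multiply (5.1) by $\zeta$ and integrate. ∎

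**Lemma 5.3.** Let $\alpha=\alpha_j$, and let $Q'\prec^\pm_\varepsilon Q$, with the sign of $\alpha-p+1$. Then
$$\Big(\int_{Q'}u^{\kappa\alpha}\,dm\Big)^{1/\kappa}\le C(1+\alpha)^N\varepsilon^{-N}\int_Qu^\alpha\,dm.$$

*Proof.* Assume that $Y:=\int_Qu^\alpha\,dm$ is finite. Choose $Q''=B(\varrho'')\times I''$ with $Q'\prec^\pm_{\varepsilon/2}Q''\prec^\pm_{\varepsilon/2}Q$. We apply Lemma 5.2 with $\beta(0)=0$.

If $\alpha\le p$, take $b(\xi)=(\xi+\eta)^{\alpha-p+1}$ and let $\eta\to0$. If $\alpha>p$, take $b(\xi)=\xi\min\{\xi,M\}^{\alpha-p}$ and let $M\to\infty$. In both cases $\beta(\xi)\to(p-1)\xi^\alpha/\alpha$, and $\Gamma(\xi)$ is at most $C\xi^\alpha$ in the limit. Dominated convergence and Fatou's lemma give
$$\sup_{t\in I''}\int_{B(\varrho'')}u^\alpha+\alpha\int_{Q''\cap\{u>0\}}u^{\alpha-p}|Du|^p\,d\nu\le C(1+\alpha)\varepsilon^{-p}Y. \tag{5.2}$$

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. For $k>0$, apply Lemma 4.4 with $\chi(y):=\chi_0(\alpha y-\log k)$, for which $M\le C\alpha(1+\alpha)$. Then $f=1$ on $\{u^\alpha\ge k\}$, while
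$$f\le Cu^\alpha/k,\qquad g^p\le C\alpha(1+\alpha)^Nu^{\alpha-p}|Du|^p/k.$$
Theorem 4.2 on $Q''$, together with (5.2), yields
$$m(Q'\cap\{u^\alpha\ge k\})\le\big[C(1+\alpha)^N\varepsilon^{-N}Y/k\big]^{1+\delta}.$$
Since $\kappa<1+\delta$ and $m(Q')\le2L$, integration in $k$ proves the lemma. ∎

*Proof of Theorem 5.1.* For (i), apply Lemma 5.3 with the exponents $\alpha\kappa^i<\alpha_0$, $i\ge0$, and the gaps $2^{-i-1}\varepsilon$. The accumulated constant is at most
$$\prod_{i\ge0}\big(C2^{iN}\varepsilon^{-N}\big)^{\kappa^{-i}}\le C\varepsilon^{-N'}.$$

For (ii), iterate in the same way with $\alpha_0,\alpha_1,\dots$. This gives the asserted bound, say $u\le k$, $m$-almost everywhere on a cylinder $Q''$ with $Q'\prec^+_{\varepsilon/2}Q''$. Apply Lemma 5.2 with $b(\xi)=(\xi-k)_+$ and $\beta(0)=0$. Its right side vanishes, so $u\le k$ almost everywhere on every time slice of $Q'$.

For (iii), assume that $k=1$, and put $k_j:=(1+2^{-j})/2$. Choose $Q_0:=Q$ and $Q_{j+1}\prec^+_{2^{-j-2}\varepsilon}Q_j$, all containing a cylinder $Q''$ with $Q'\prec^+_{\varepsilon/2}Q''$. Let $Y_j:=m(Q_j\cap\{u<k_j\})$.

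Use Lemma 5.2 with $b(\xi)=-(k_j-\xi)_+$ and $\beta(k_j)=0$, so that $0\le\beta,\Gamma\le C\mathbf 1_{[0,k_j)}$. In Lemma 4.4, choose $f=1$ for $u\le k_{j+1}$ and $f=0$ for $u\ge(k_j+k_{j+1})/2$. Then
$$f\le C4^j\beta(u),\qquad g^p\le C2^{jN}|Du|^p\mathbf 1_{\{u<k_j\}}.$$
Theorem 4.2, applied on a cylinder halfway between $Q_{j+1}$ and $Q_j$, gives
$$Y_{j+1}\le C(2^j/\varepsilon)^NY_j^{1+\delta}.$$
If $Y_0\le c\,\varepsilon^{N/\delta}$, induction shows that $Y_j\to0$. Thus $u\ge1/2$ holds $m$-almost everywhere on $Q''$. Lemma 5.2 with $b(\xi)=-(1/2-\xi)_+$ extends this to every time slice of $Q'$. ∎

## 6. Harnack's Inequality

We now state the main result. The clock $T$ bounds the length of the cylinder from above, and the clock $H$ bounds the time lags from below.

**Theorem 6.1.** Let $w$ satisfy (A) and (S), and let $\tau\in(0,1)$ and $L\ge1$. Then there are constants $C$ and $N$ with the following property. Let $B$ be a ball, let $\gamma\in(0,1]$, and let $t_0<t_1\le t_2<t_3\le t_4$ satisfy
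$$T_B([t_0,t_4])\le L,\qquad H_B([t_0,t_1])\ge\gamma,\qquad H_B([t_2,t_3])\ge1/L.$$
Then every energy solution $u$ in $B\times[t_0,t_4]$ is bounded on $\tau B\times[t_1,t_4]$, and
$$\sup_{\tau B\times[t_1,t_2]}u\le C\gamma^{-N}\inf_{\tau B\times[t_3,t_4]}u. \tag{6.1}$$

We use the normalization of Section 4, with $B_0=B$ and $J=[t_0,t_4]$. Let $\varepsilon_0:=\min\{1/(8L),(1-\tau)/16\}$. For real $i\in[0,8]$, let $t(i)$ be the first time in $[t_2,t_3]$ with $H([t_2,t(i)])=i\varepsilon_0$. For $i\in[0,4]$, set
$$Q_i^-:=B(\tau+(i+1)\varepsilon_0)\times[t_0,t(i)],\qquad Q_i^+:=B(\tau+(i+1)\varepsilon_0)\times[t(8-i),t_4].$$
Then $Q^\pm_i\prec^\pm_{(j-i)\varepsilon_0}Q^\pm_j$ for $i<j$.

Let $\phi$ equal $1$ on $B_*:=B(\tau+5\varepsilon_0)$, vanish outside $B(\tau+6\varepsilon_0)$, and be affine in $d(x_0,\cdot)$ in between. Define
$$d\pi:=\frac{\phi^p\,d\mu}{\int\phi^p},\qquad t_*:=t(4),\qquad G:=\exp\int\log u(\cdot,t_*)\,d\pi\in[0,\infty).$$
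The following lemma plays the part of the parabolic John–Nirenberg inequality.

**Lemma 6.2.** For all $G'>G$ and $\xi\ge1$,
$$m\big(Q_2^-\cap\{u>e^\xi G'\}\big)+m\big(Q_2^+\cap\{u<e^{-\xi}G\}\big)\le C\xi^{-1/p'}.$$

*Proof.* Since $m(B_0\times J)\le2L$, we may assume that $\xi$ is large.

*Step 1.* We prove the estimate with $\lambda$ in place of $m$ and $Q_4^\pm$ in place of $Q_2^\pm$. For $\eta>0$, let
$$v:=\log(u+\eta),\qquad \bar v(t):=\int v\,d\pi,\qquad \omega(t):=\int|v-\bar v|\,d\pi.$$

As in [DK], we integrate (2.2) over the level sets of $\phi^p$. For $y\in(0,1)$, the set $B_y:=\{\phi^p>y\}$ is a ball containing $B_*$, and so
$$\int_{B_y}|v-\langle v\rangle_{B_*}|\le C\Big(\int_{B_y}|Dv|^s\Big)^{1/s}.$$
Integrating in $y$, and using Jensen's inequality, the bound $\phi^p\le\phi^s$, and (3.1), we find that
$$h\,\omega^p\le C\int w|Dv|^p\phi^p. \tag{6.2}$$

Apply (5.1) with $b(y)=(y+\eta)^{1-p}$ and $\beta(0)=0$. Then $\Gamma$ is constant. Moreover, $\beta(y)-(p-1)\log(1+y/\eta)$ is bounded independently of $\eta$, as the substitution $y=\eta z$ shows. By (6.2), the absolutely continuous function
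$$W(t):=\frac1{p-1}\int\beta(u)\,d\pi\,\Big|_{t_*}^t+C\int_{t_*}^ta_{B_0}$$
satisfies
$$W'\ge c\,h\,\omega^p,\qquad W(t_*)=0,\qquad |\bar v(t)-\bar v(t_*)-W(t)|\le C.$$

For $t>t_*$, let $y(t)$ be the measure of $B_*\cap\{v<\bar v(t_*)-\xi\}$. For $t<t_*$, let it be the measure of $B_*\cap\{v>\bar v(t_*)+\xi\}$. On these sets $|v-\bar v|\ge|W|+\xi/2$, so $\omega\ge c\,y\,(|W|+\xi/2)$. Therefore
$$\int_Jy^ph\le C\int_J\frac{W'}{(|W|+\xi/2)^p}\le C\xi^{1-p}.$$
Hölder's inequality gives $\int_Jyh\le C\xi^{-1/p'}$. As $\eta\downarrow0$, we have $\bar v(t_*)\downarrow\log G$, and the claim of this step follows.

*Step 2.* We pass from $\lambda$ to $m$ by choosing a good level. Let
$$\beta_-(y):=(p-1)\int_0^yz^{p-2}(1-\sqrt z)_+\,dz,\qquad \beta_+:=\beta_-(1)-\beta_-,\qquad \Gamma_0(y):=y^{(p-1)/2}\mathbf 1_{\{y<1\}}.$$
Apply Lemma 5.2 to $u/k$ with $b(y)=\mp(1-\sqrt{y+\eta})_+$, and let $\eta\to0$. On $Q_3^\pm$ this gives
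$$\sup_t\int\beta_\pm(u/k)+k^{-p}\int_{\{u<k\}}|Du|^p\,d\nu\le C\int_{Q_4^\pm}\beta_\pm(u/k)\,d\lambda+C\int_{Q_4^\pm}\Gamma_0(u/k)\,d\nu. \tag{6.3}$$

Take $k=e^jG'$ for the sign $-$, and $k=e^{-j}G$ for the sign $+$, where $j$ is an integer in $[\xi/2,\xi-2]$. If $G=0$, there is nothing to prove for the sign $+$.

Since $\sum_{j\in\mathbb Z}\Gamma_0(e^jy)\le C$ for every $y\ge0$, we can choose $j$ so that the last term of (6.3) is at most $C/\xi$. We also have
$$\beta_-(u/k)\le\mathbf 1_{\{u>e^{\xi/4}G'\}}+e^{-(p-1)\xi/4},\qquad \beta_+(u/k)\le\mathbf 1_{\{u<e^{-\xi/2}G\}}.$$
By Step 1, the right side of (6.3) is at most $C\xi^{-1/p'}$.

Apply Lemma 4.4 to $u/k$, with $f$ varying only on $\{k/4\le u\le k/2\}$. Let $f$ rise from $0$ to $1$ for the sign $-$, and fall from $1$ to $0$ for the sign $+$. Then $f\le C\beta_\pm(u/k)$, and $f=1$ on the set to be estimated. Theorem 4.2 on $Q_3^\pm$ and (6.3) now prove the lemma. ∎

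*Proof of Theorem 6.1.* Boundedness follows from Theorem 5.1(ii), because $\alpha_0<p$. Lemma 6.2 with a large fixed $\xi$, followed by Theorem 5.1(iii), gives
$$\inf_{Q_0^+}u\ge c\,G. \tag{6.4}$$

For the upper bound we follow [BG]. Fix $G'>G$, and divide $u$ by $G'$. For $i\in[0,2]$, let
$$\Phi(i):=\max\Big\{0,\ \alpha_0^{-1}\log\int_{Q_i^-}u^{\alpha_0}\,dm\Big\}.$$
This function is finite and nondecreasing. Let $i'<i$, and suppose that $\Phi:=\Phi(i)$ is large. Choose $\alpha=\alpha_j\le\alpha_0/2$ with
$$\frac{\log\Phi}{\kappa p'\Phi}\le\alpha\le\frac{\log\Phi}{p'\Phi}.$$
Split $Q_i^-$ at the level $u=e^{\Phi/2}$. Hölder's inequality and Lemma 6.2 give
$$\int_{Q_i^-}u^\alpha\,dm\le2Le^{\alpha\Phi/2}+Ce^{\alpha\Phi}\Phi^{-1/(2p')}\le Ce^{\alpha\Phi}\Phi^{-1/(2\kappa p')}.$$

If $\Phi^{1/(4\kappa p')}\ge C(i-i')^{-N}$, Theorem 5.1(i) yields
$$\Phi(i')\le\Phi-\frac{\log\Phi}{4\kappa p'\alpha}\le\Big(1-\frac1{4\kappa}\Big)\Phi.$$
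In all other cases, $\Phi(i')\le\Phi\le C(i-i')^{-N'}$. Thus
$$\Phi(i')\le\Big(1-\frac1{4\kappa}\Big)\Phi(i)+C(i-i')^{-N'}\qquad(0\le i'<i\le2).$$
Iterating along $i_l=2(1-\theta^l)$, with $\theta<1$ close to $1$, we obtain $\Phi(0)\le C$.

Finally, $\tau B\times[t_1,t_2]\prec^+_{\min\{\gamma,\varepsilon_0\}}Q_0^-$. Apply Theorem 5.1(ii), undo the normalization, and let $G'\downarrow G$. This gives
$$\sup_{\tau B\times[t_1,t_2]}u\le C\gamma^{-N}G.$$
Together with (6.4), this proves (6.1). ∎

Propositions 3.2 and 3.4 give the following consequence.

**Corollary 6.3.** If $q<1+p/n$, then (A) alone implies the conclusion of Theorem 6.1. The conclusion holds for all weak solutions if $p\ge2$, and also for $p<2$ if the slices of $w$ are uniformly in $A_q$.

On $\mathbb R^n$ with $n\ge2$, the class $A_{1+2/n}$ is open. Hence the spatial hypothesis of [CS1] suffices by itself. For $w\equiv1$ and $q=1$, both clocks equal $|I|/r^p$, and the cylinders are those of [KK] and [KMYZ].

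In the linear case we also obtain Hölder continuity in the intrinsic geometry. Let $Q(x,t,r):=B(x,r)\times I$, where $I$ is the shortest interval ending at $t$ with $T_{B(x,r)}(I)=8K$, provided that one exists.

**Corollary 6.4.** Let $p=2$, and assume (A) and (S). There is a $\theta\in(0,1/2)$ such that every bounded weak solution in $Q(x,t,r)$ satisfies
$$\operatorname*{osc}_{Q(x,t,\theta r)}u\le(1-\theta)\operatorname*{osc}_{Q(x,t,r)}u.$$

*Proof.* Let $B:=B(x,r)$, and split $I$ at $t_1,t_2,t_3$ into four intervals with $T_B=2K$. Each has $H_B\ge1$ by (3.4). For small $\theta$, condition (S) gives $Q(x,t,\theta r)\subset\frac12B\times[t_3,t]$. Apply (6.1) to $\sup u-u$ and to $u-\inf u$, and add the two inequalities. ∎

## 7. Necessity and Sharpness

For the linear equation, (S) determines which weights satisfying (A) admit Harnack's inequality.

**Theorem 7.1.** Let $p=2$, and let $w$ satisfy (A). Assume that $w^{-1/(q-1)}$ is locally integrable, or that $1/w$ is locally bounded if $q=1$. Assume also that $T_B([t,\infty))=\infty$ for all $B$ and $t$. Then the following are equivalent.

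(i) The weight satisfies (S).

(ii) The conclusion of Theorem 6.1 holds for all $\tau$, $L$ and $\Lambda$, and all weak solutions.

(iii) The conclusion of Theorem 6.1 holds for all $\tau$ and $L$, and all weak solutions of $\partial_tu=\operatorname{div}(wDu)$.

*Proof.* Theorem 6.1 and Proposition 3.4 show that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), and let $B'=B(x',r')\subset\tau B$. By (3.3), we may assume that $r'/r$ is small. By subdividing intervals, it suffices to prove that
$$H_B(I)\le C(r'/r)^\sigma\quad\text{whenever }T_{B'}(I)\le c_0, \tag{7.1}$$
for some $\sigma>0$ and a small constant $c_0$.

Let $\gamma:=\min\{1,H_B(I)\}$, which we may assume to be positive. By (3.4), we can shorten $I=[t_0,t_1]$ so that $T_B(I)\le2K$ while still $H_B(I)\ge\gamma$. Put $t_2:=t_1$, and choose $t_3=t_4$ with $T_B([t_2,t_3])=2K$.

We construct a solution with initial value $\mathbf 1_{B'}$. Let $w_k:=\min\{k,\max\{w,1/k\}\}$. The theory of uniformly parabolic Dirichlet forms [S] provides solutions of $\partial_tu_k=\operatorname{div}(w_kDu_k)$ on $X\times[t_0,t_4]$ such that
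$$u_k(\cdot,t_0)=\mathbf 1_{B'},\qquad 0\le u_k\le1,\qquad \int u_k(\cdot,t)\le\mu(B'),\qquad \iint w_k|Du_k|^2\le\mu(B').$$
The functions $t\mapsto\int u_k\phi$ are equicontinuous for each compactly supported Lipschitz $\phi$. Along a subsequence, $u_k(\cdot,t)\to u(\cdot,t)$ weakly-* for every $t$, and $w_k^{1/2}Du_k\to Z$ weakly in $L^2$.

Since $w_k^{\pm1/2}\to w^{\pm1/2}$ in $L^2_{\rm loc}$, we have $Du_k\to w^{-1/2}Z$ and $w_kDu_k\to w^{1/2}Z$ weakly in $L^1_{\rm loc}$. By Hölder's inequality, $Du_k$ is also bounded in $L^s_{\rm loc}$. Mazur's lemma then gives $Du=w^{-1/2}Z$. Thus $u$ is a weak solution with $F=wDu$, and it obeys the same bounds as $u_k$.

Testing with $\phi:=(1-d(x',\cdot)/r')_+$, we obtain
$$\int u(\cdot,t_1)\,\phi\ge\mu(B')\big[c-C\,T_{B'}(I)^{1/2}\big].$$
If $c_0$ is small, it follows that $\operatorname{ess\,sup}_{B'}u(\cdot,t_1)\ge c/2$. Inequality (6.1) with $L=4K$, the mass bound, and (2.1) now give
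$$\frac c2\le C\gamma^{-N}\frac{\mu(B')}{\mu(\tau B)}\le C\gamma^{-N}(r'/r)^{n'}.$$
Hence $\gamma\le C(r'/r)^{n'/N}$, and this is less than $1$ because $r'/r$ is small. Therefore $\gamma$ equals $H_B$ of the original interval, and (7.1) follows. ∎

**Remark 7.2.** Both exponents are sharp on $\mathbb R^n$.

(i) Let $1+p/n<q\le p$ and $w=|x|^p$. Then $w\in A_q$, so (A) holds. For small $\vartheta>0$, set
$$u:=e^{-c_\vartheta t}|x|^{-\vartheta},\qquad c_\vartheta:=\vartheta^{p-1}\Big(\frac n{p-1}-\vartheta\Big).$$
The flux of $u$ in (1.1) is $F=-\vartheta^{p-1}u^{p-1}x$, and $u$ solves the equation away from the origin. It has locally finite energy. Cutting off $B(0,\varepsilon)$ in (2.3) produces an error $O(\varepsilon^{n-\vartheta p})$, so $u$ is an unbounded energy solution. Thus (S) cannot be omitted when $q>1+p/n$. For $p=2$, counterexamples to local boundedness go back to [CS2].

(ii) Let $q>p$. The weights $w_\varepsilon:=(|x_1|+\varepsilon)^{p-1}$ lie in $A_q$ uniformly in $\varepsilon\in(0,1)$. They satisfy (S) uniformly, because $a_B\le C(r'/r)a_{B'}$. The function
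$$u_\varepsilon:=\log(1+2/\varepsilon)+\operatorname{sgn}(x_1)\log(1+|x_1|/\varepsilon)$$
has constant flux, so it is a nonnegative stationary solution of (1.1) in $B(0,2)$. Its infimum over $B(0,1)$ is at most $\log2$, whereas its supremum there tends to infinity as $\varepsilon\to0$. Hence Theorem 6.1 fails for every $q>p$.
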